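\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\fr}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}

\title{Strictly Positive Definite Kernels on Compact Gelfand Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the continuous, invariant and strictly positive definite kernels on $G/K$, for every Gelfand pair $(G,K)$ in which $G$ is a compact Lie group. Nothing is assumed about rank or connectedness. The theorem contains the criterion of Guella, Menegatto and Peron for $S^1\times S^m$ [\textit{SIGMA} \textbf{12} (2016), 103], and it solves the problem for all compact symmetric spaces and for class functions on all compact Lie groups.
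\end{abstract}

\section{Introduction}

Schoenberg~\cite{Sch} proved that a continuous kernel $f(x\cdot y)$ on the sphere $S^m$ is positive definite exactly when $f=\sum_k a_kP_k^m$, where the $P_k^m$ are Gegenbauer polynomials, $a_k\geq0$ and $\sum_k a_kP_k^m(1)<\infty$. Here a kernel $\kappa$ is called \emph{positive definite} if
\[
\sum_{i,j=1}^n c_i\overline{c_j}\,\kappa(x_i,x_j)\geq0
\]
for all distinct points $x_1,\dots,x_n$ and all $c\in\CC^n$. It is \emph{strictly} positive definite if equality forces $c=0$, which is the property needed for interpolation. On a sphere, it depends only on the set $J=\{k\colon a_k>0\}$, and the necessary and sufficient conditions are these:
\begin{itemize}\itemsep=0pt
\item[--] for $m\geq2$, both parities occur infinitely often in $J$ \cite{CMS};
\item[--] for $m=1$, the set $J\cup(-J)$ meets every arithmetic progression $n\Z+j$, $n\geq1$ \cite{MOP}.
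\end{itemize}

Both kinds of condition have reappeared on other spaces. The first governs projective spaces~\cite{BM1} and products of two factors that are higher dimensional spheres or projective spaces~\cite{BM2,GM1}. The second governs compact abelian Lie groups~\cite{EF} (see also~\cite{GM2}), complex spheres~\cite{GM3} and products of two complex spheres~\cite{CMP}. Guella, Menegatto and Peron~\cite[Theorem~3.11]{GMP} found that the two combine on $S^1\times S^m$, $m\geq2$. There, a kernel with coefficients $a_{k,l}$ is strictly positive definite if and only if, for every $\gamma\geq 0$ and $\epsilon\in\{0,1\}$, the set
\begin{equation}\label{old}
\{k\in\Z\colon a_{|k|,l}>0\text{ for some }l\geq\gamma\text{ with }l\equiv\epsilon \bmod 2\}
\end{equation}
meets every arithmetic progression. Guella and Menegatto~\cite{GM4} later treated $Y\times S^m$ for an arbitrary set $Y$.

The general setting for Schoenberg's expansion is a compact \emph{Gelfand pair} $(G,K)$. This means that $K$ is a closed subgroup of the compact group $G$, and that the $K$-fixed vectors in each irreducible unitary representation of $G$ form a space of dimension at most one. A representation $(\pi_\phi,V_\phi)$ of this kind with a $K$-fixed unit vector $e_\phi$ is labelled by its \emph{spherical function} $\phi(g)=\langle\pi_\phi(g)e_\phi,e_\phi\rangle$. Let $\Lambda$ be the set of spherical functions. By the Bochner--Godement theorem (see~\cite{BPP}), the continuous, $G$-invariant, positive definite kernels on $G/K$ are the kernels $(gK,g'K)\mapsto f(g'^{-1}g)$ generated by
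\begin{equation}\label{exp}
f=\sum_{\phi\in\Lambda}a_\phi\phi,\qquad a_\phi\geq0,\qquad \sum_\phi a_\phi<\infty .
\end{equation}
The problem is to decide which sets $J_f=\{\phi\colon a_\phi>0\}$ give strictly positive definite kernels. Beyond the families above, we know only of sufficient conditions and abstract reformulations~\cite{AP,GJ}. The stronger property of universality was recently shown to be equivalent to $J_f=\Lambda$ on symmetric spaces of compact type~\cite{SDSM}. We are not aware of a characterization of strict positive definiteness even for general Grassmannians, or for class functions on ${\rm SU}(3)$.

This paper solves the problem whenever $G$ is a compact Lie group. We attach a \emph{height} $h(\phi)$ to each spherical function, and we call \emph{progression} a class of spherical functions that agree on a subgroup containing $K$ with finite index. The main result, Theorem~\ref{main}, says that \emph{$f$ generates a strictly positive definite kernel if and only if, for every $\gamma$, the set $\{\phi\in J_f\colon h(\phi)\geq\gamma\}$ meets every progression.} Section~\ref{s2} gives an abstract sufficient condition. Section~\ref{s3} proves that it is necessary and turns it into the criterion just stated. The main new step there is Proposition~\ref{kill}, which builds singular point configurations from commuting one-parameter subgroups supplied by the Gelfand property. Section~\ref{s4} computes heights and progressions for compact symmetric spaces.

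\section{An abstract sufficient condition}\label{s2}

From now on, \emph{$(G,K)$ is a Gelfand pair and $G$ is a compact Lie group, possibly disconnected}. Lie algebras are denoted by gothic letters, identity components by a superscript $0$, and unitary duals by a hat. Let $N\supset K$ be the normalizer of $K^0$ in $G$, and put
\[
X=G/K,\qquad X_0=N/K .
\]
Thus $X_0$ is the set of points fixed by $K^0$, and the stabilizer of each of them has Lie algebra $\fr k$. On $S^m$, $m\geq2$, it is a pair of antipodal points. Our aim in this section is to pass from $X_0$ to $X$. The scheme of grouping antipodal points and then using diagonal dominance comes from \cite{CMP,CMS,GMP}.

It costs nothing to carry along a nonempty parameter set $Y$, as in~\cite{GM4}. Let $a_\phi$, $\phi\in\Lambda$, be positive definite kernels on $Y$ with $\sum_\phi a_\phi(u,u)<\infty$ for all $u\in Y$. For $I\subset\Lambda$, define a kernel on $Y\times X$ by
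\begin{equation}\label{par}
\kappa_I\big((u,gK),(u',g'K)\big)=\sum_{\phi\in I}a_\phi(u,u')\,\phi(g'^{-1}g),
\end{equation}
and put $\kappa=\kappa_\Lambda$. We recover \eqref{exp} when $Y$ is a point.

The word \emph{measure} will mean a finitely supported complex measure, unless Haar measure is named. Write $a_\phi(u,u')=\langle\alpha_\phi(u),\alpha_\phi(u')\rangle$, where $\alpha_\phi$ maps $Y$ to a Hilbert space $E_\phi$. For a measure $\mu=\sum_jc_j\delta_{(u_j,g_jK)}$, put
\[
\widehat\mu(\phi)=\sum_jc_j\,\alpha_\phi(u_j)\otimes\pi_\phi(g_j)e_\phi\in E_\phi\otimes V_\phi .
\]
The group $G$ acts on the second factor of $Y\times X$, and for a measure $\nu$ on $G$ we have
\begin{equation}\label{conv}
\widehat{\nu*\mu}(\phi)=\big(1\otimes\pi_\phi(\nu)\big)\widehat\mu(\phi).
\end{equation}
The quadratic form of $\kappa_I$ at $\mu$ equals $\sum_{\phi\in I}\|\widehat\mu(\phi)\|^2$. This proves our first lemma.

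\begin{Lemma}\label{alt}
For $I\subset\Lambda$ and $Z\subset X$, these conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\kappa_I$ is strictly positive definite on $Y\times Z$;
\item[$(ii)$] no nonzero measure $\mu$ on $Y\times Z$ has $\widehat\mu=0$ on $I$.
\end{enumerate}
\end{Lemma}

Let $\LL$ be the family of closed connected subgroups of $G$ that contain $K^0$ properly. For $L\in\LL$ and $\tau\in\widehat L$, let $V_\phi[L,\tau]$ be the $\tau$-isotypic subspace of $V_\phi$. The group $N$ acts on the pairs $(L,\tau)$ by conjugation, and $\pi_\phi(n)V_\phi[L,\tau]=V_\phi[n\cdot(L,\tau)]$.

\begin{Definition}
A subset of $\Lambda$ is \emph{thin} if it is covered by finitely many sets
\[
\Lambda(L,\tau)=\{\phi\in\Lambda\colon e_\phi\text{ is not orthogonal to }V_\phi[L,\tau]\},\qquad L\in\LL,\quad\tau\in\widehat L .
\]
\end{Definition}

On $S^1\times S^m$, $m\geq2$, for example, a set of indices $(k,l)$ is thin when $\min(|k|,l)$ is bounded on it.

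The next lemma replaces the asymptotics of Gegenbauer polynomials. Its proof adapts Ragozin's argument on convolution powers of zonal measures~\cite{Ra}.

\begin{Lemma}\label{RL}
Let $K_1,K_2$ be closed connected subgroups of $G$, and let $Q_1,Q_2$ denote the orthogonal projections onto their fixed vectors in a unitary representation. The subgroup $L$ generated by $K_1$ and $K_2$ is closed and connected. For each $\varepsilon>0$, we have $\|Q_2Q_1\|\leq\varepsilon$ in all but finitely many $\tau\in\widehat L$.
\end{Lemma}

\begin{proof}
Being arcwise connected, $L$ is an analytic subgroup of $G$. Its commutator subgroup $S$ has the compact semisimple Lie algebra $[\fr l,\fr l]$, so $S$ is compact. Since $L/S$ is abelian, $L=SK_1K_2$ is compact too.

The images of the multiplication maps $(K_1\times K_2)^n\to L$, $n\geq1$, cover $L$. One of them has positive Haar measure, so by Sard's theorem the corresponding map is a submersion at some point. As it is real analytic on a connected manifold, it is a submersion almost everywhere. It therefore carries Haar measure to a measure with a density in $L^1(L)$. The Fourier transform of this density is $(Q_1Q_2)^n$. By the Riemann--Lebesgue lemma, its operator norm tends to zero as $\tau$ leaves the finite subsets of $\widehat L$. Finally,
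\[
\|Q_2Q_1\|^{2n}=\|(Q_1Q_2Q_1)^n\|\leq\|(Q_1Q_2)^n\| .\qedhere
\]
\end{proof}

\begin{Lemma}\label{indep}
Let $g_1N,\dots,g_pN$ be distinct cosets and let $n_1,\dots,n_q\in N$. Let $U_\phi$ be the span of the vectors $\pi_\phi(n_j)e_\phi$. For all $\phi$ outside a thin set, the sum $\sum_i\pi_\phi(g_i)U_\phi$ is direct.
\end{Lemma}

\begin{proof}
Fix $i\neq i'$ and put $g=g_{i'}^{-1}g_i$. As $g\notin N$, the groups $K_1=K^0$ and $K_2=gK^0g^{-1}$ generate a member $L$ of $\LL$. Let $\Theta\subset\widehat L$ be the finite exceptional set of Lemma~\ref{RL} for $\varepsilon=1/p$. Suppose that $\phi$ lies in none of the sets $\Lambda(n_j^{-1}\cdot(L,\tau))$ with $\tau\in\Theta$ and $1\leq j\leq q$. Then $U_\phi$ is orthogonal to $V_\phi[L,\tau]$ for every $\tau\in\Theta$. Also, $K_1$ fixes the vectors of $U_\phi$ and $K_2$ fixes those of $\pi_\phi(g)U_\phi$. Hence
\[
|\langle\pi_\phi(g)v,v'\rangle|=|\langle\pi_\phi(g)v,Q_2Q_1v'\rangle|\leq\tfrac1p\|v\|\|v'\|,\qquad v,v'\in U_\phi .
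\]
Outside a thin set this holds for all $i\neq i'$ at once. For $v_1,\dots,v_p\in U_\phi$ we then have
\[
\Big\|\sum_i\pi_\phi(g_i)v_i\Big\|^2\geq\sum_i\|v_i\|^2-\frac1p\sum_{i\neq i'}\|v_i\|\|v_{i'}\|\geq\frac1p\sum_i\|v_i\|^2 .\qedhere
\]
\end{proof}

\begin{Theorem}\label{suff}
If $\kappa_{\Lambda\setminus\Sigma}$ is strictly positive definite on $Y\times X_0$ for every thin set $\Sigma$, then $\kappa$ is strictly positive definite on $Y\times X$.
\end{Theorem}

\begin{proof}
Let $\mu$ be a measure on $Y\times X$ with $\widehat\mu=0$. Write $\mu=\sum_{i=1}^p\delta_{g_i}*\mu_i$, where the cosets $g_iN$ are distinct and the $\mu_i$ are supported in $Y\times\{n_1K,\dots,n_qK\}$ for some $n_j\in N$. Then $\widehat{\mu_i}(\phi)\in E_\phi\otimes U_\phi$. A direct sum stays direct after tensoring with $E_\phi$. So \eqref{conv} and Lemma~\ref{indep} show that every $\widehat{\mu_i}$ vanishes outside a thin set. By the hypothesis and Lemma~\ref{alt}, every $\mu_i$ is zero.
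\end{proof}

\section{Characterizations of strict positive definiteness on $G/K$}\label{s3}

For the converse of Theorem~\ref{suff}, one finite configuration of points has to annihilate several sets $\Lambda(L,\tau)$ simultaneously. The subgroups $L$ involved need not commute with each other. We shall see that they nevertheless contain commuting one-parameter subgroups that are not in $K$.

Fix an ${\rm Ad}(G)$-invariant inner product on $\fr g$ and put $\fr m=\fr k^\perp$. For $\xi\in\fr m$, consider the alternating form $B_\xi(v,w)=\langle\xi,[v,w]\rangle$ on $\fr g$. Its kernel is the centralizer $\fr g_\xi$ of $\xi$. Let $\fr z_\xi$ be the center of $\fr g_\xi$. The orthogonal space of $\fr k$ with respect to $B_\xi$ is
\[
W_\xi=[\fr k,\xi]^\perp=\fr k\oplus\big(\fr m\cap[\fr k,\xi]^\perp\big).
\]
The following lemma is a form of the known coisotropy of multiplicity free actions~\cite{GS,Vi}, and the rank argument in its proof goes back to Duflo and Vergne~\cite{DV}. We give a proof because our groups may be disconnected.

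\begin{Lemma}\label{cois}
For all $\xi$ in a dense open subset of $\fr m$, the form $B_\xi$ vanishes on $W_\xi\times W_\xi$, and $W_\xi\subset\fr k+\fr z_\xi$.
\end{Lemma}

\begin{proof}
We use two standard facts about symbols (see \cite[Chapter~II, \S4]{He} and~\cite{Vi}). Each homogeneous $K$-invariant polynomial $p$ on $\fr m\cong T^*_{eK}X$ is the principal symbol of a $G$-invariant differential operator $D_p$ on $X$. The symbol of $[D_p,D_q]$ in degree $\deg p+\deg q-1$ is, up to a nonzero constant factor, the Poisson bracket $B_\xi(\nabla p(\xi),\nabla q(\xi))$. Since $L^2(X)$ is multiplicity free, $D_p$ and $D_q$ are scalar on each irreducible summand, so they commute. Thus $B_\xi(\nabla p(\xi),\nabla q(\xi))=0$ for all invariant polynomials $p,q$.

The principal $K$-orbits fill a dense open subset of $\fr m$. If $\xi$ is on one of them, its stabilizer acts trivially on the normal space $\fr m\cap[\fr k,\xi]^\perp$ of the orbit~\cite[Chapter~IV]{Br}. By the slice theorem, each normal vector is then the gradient at $\xi$ of a smooth invariant function. Approximate this function by polynomials in the $C^1$ norm on a ball, and average over $K$. This shows that the gradients at $\xi$ of invariant polynomials form a dense linear subspace of the normal space, hence all of it. Since $B_\xi(\fr k,W_\xi)=0$, the first assertion follows. Consequently $W_\xi$ lies in its own $B_\xi$-orthogonal space, which is $\fr k+\fr g_\xi$.

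Assume in addition that $B_\xi$ has maximal rank among $\xi\in\fr m$, another dense open condition. Let $\zeta\in\fr m$. If $B_\zeta$ did not vanish on $\fr g_\xi\times\fr g_\xi$, then $B_{\xi+t\zeta}$ would have larger rank for small $t\neq0$, because its Schur complement on $\fr g_\xi$ is $tB_\zeta+O(t^2)$. So $[\fr g_\xi,\fr g_\xi]\subset\fr m^\perp=\fr k$. As $\fr g_\xi=\fr z_\xi\oplus[\fr g_\xi,\fr g_\xi]$, we obtain $\fr k+\fr g_\xi=\fr k+\fr z_\xi$.
\end{proof}

\begin{Lemma}\label{comm}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Given $L_1,\dots,L_s\in\LL$, there are pairwise commuting elements $\eta_r\in\fr l_r\setminus\fr k$, $r=1,\dots,s$.
\item[$(ii)$] We have $[\fr n,\fr n]\subset\fr k$, and $[\fr n,\fr l]\subset\fr l$ for every $L\in\LL$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $L\in\LL$ and $\xi\in\fr m$, let $\xi_{\fr l}\in\fr l\cap\fr m$ be the orthogonal projection of $\xi$ to $\fr l$. This projection commutes with ${\rm ad}\,\fr k$. Hence $\langle[k,\xi],\xi_{\fr l}\rangle=\langle[k,\xi_{\fr l}],\xi_{\fr l}\rangle=0$ for $k\in\fr k$, that is, $\xi_{\fr l}\in W_\xi$.

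To prove $(i)$, choose $\xi$ as in Lemma~\ref{cois} with every $\xi_{\fr l_r}$ nonzero. Write $\xi_{\fr l_r}=k_r+\eta_r$, with $k_r\in\fr k$ and $\eta_r\in\fr z_\xi$. Then $\eta_r\in\fr l_r\setminus\fr k$, and $\fr z_\xi$ is abelian.

For $(ii)$, note that $\fr n\subset W_\xi$, because $[\fr n,\fr k]\subset\fr k$. By Lemma~\ref{cois} and continuity,
\[
\langle\xi,[z,z']\rangle=0,\qquad\langle\xi,[z,\xi_{\fr l}]\rangle=0,\qquad z,z'\in\fr n,\quad\xi\in\fr m .
\]
The first identity gives $[\fr n,\fr n]\subset\fr k$. In the second, take $\xi=v+w$ with $v\in\fr l\cap\fr m$ and $w\in\fr l^\perp$. It becomes $\langle w,[z,v]\rangle=0$, so $[z,v]\in\fr l$.
\end{proof}

\begin{Proposition}\label{kill}
Let $\mu$ be a nonzero measure on $Y\times X_0$, and let $\Sigma$ be a finite union of sets $\Lambda(L,\tau)$. There is a measure $\nu$ on $G$ such that $\nu*\mu\neq0$ and $\widehat{\nu*\mu}=0$ on $\Sigma$. If all the groups $L$ in this union lie in $N$, then $\nu$ can be taken with support in $N$.
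\end{Proposition}

\begin{proof}
Let $\mu$ be supported in $Y\times\{n_1K,\dots,n_qK\}$, with $n_j\in N$, and let $k_1,\dots,k_d$ represent $K/K^0$. List as $(L_1,\tau_1),\dots,(L_s,\tau_s)$ the conjugates of the given pairs by the elements $n_jk_i$. We claim that
\begin{equation}\label{inside}
\pi_\phi(n_j)e_\phi\in\sum_{r=1}^sV_\phi[L_r,\tau_r],\qquad\phi\in\Sigma,\quad j=1,\dots,q .
\end{equation}
Indeed, let $\phi\in\Lambda(L,\tau)$ for one of the given pairs. The projection $w$ of $e_\phi$ to $V_\phi[L,\tau]$ is nonzero and fixed by $K^0$. Its average over $K$ is its projection to the line $\CC e_\phi$, so
\[
\frac1d\sum_{i=1}^d\pi_\phi(k_i)w=\|w\|^2e_\phi .
\]
Applying $\pi_\phi(n_j)$ gives \eqref{inside}.

Take $\eta_1,\dots,\eta_s$ from Lemma~\ref{comm}. For $t\in\mathbb R^s$, the elements $b_r=\exp(t_r\eta_r)\in L_r$ commute. Write $b^m=b_1^{m_1}\cdots b_s^{m_s}$ for $m\in\Z^s$. Fix $m$ with some $m_r\neq0$, and fix $x,x'\in X_0$. Since $\eta_r\notin\fr k$, the curve $t_r\mapsto b^mx$ is an immersion when the other coordinates of $t$ are held fixed. It meets $x'$ for a discrete set of values of $t_r$. By Fubini's theorem, $\{t\colon b^mx=x'\}$ is a null set. We can therefore choose $t$ so that the translates $\delta_{b^m}*\mu$, $m\in\Z^s$, have pairwise disjoint supports.

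Let $p_r$ be the characteristic polynomial of $\tau_r(b_r)$, and put
\[
\nu=p_1(\delta_{b_1})*\cdots*p_s(\delta_{b_s}).
\]
The factors commute, and the $r$-th one annihilates $V_\phi[L_r,\tau_r]$. By \eqref{conv} and \eqref{inside}, $\widehat{\nu*\mu}$ vanishes on $\Sigma$. The polynomial $p_1(z_1)\cdots p_s(z_s)$ is nonzero, so the disjointness of the supports gives $\nu*\mu\neq0$. If the given groups lie in $N$, then so do the $L_r$ and the $b_r$.
\end{proof}

It will suffice to test one sequence of thin sets, defined by the following substitute for the degree $l$ in \eqref{old}.

\begin{Definition}
The \emph{height} of $\phi\in\Lambda$ is
\[
h(\phi)=\min\{\dim\tau\colon L\in\LL,\ L\not\subset N,\ \tau\in\widehat L,\ \phi\in\Lambda(L,\tau)\},
\]
where $\min\varnothing=\infty$. For real $\gamma\geq0$, we write $\Lambda_\gamma=\{\phi\colon h(\phi)\geq\gamma\}$.
\end{Definition}

\begin{Lemma}\label{height}
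In the definition of $h$, the group $L$ may be restricted to a finite list that does not depend on $\phi$. Moreover, $\Lambda\setminus\Lambda_\gamma$ is thin for every $\gamma$.
\end{Lemma}

\begin{proof}
Let $\phi\in\Lambda(L,\tau)$ with $L\not\subset N$, and let $S$ be the commutator subgroup of $L$. Its Lie algebra $\fr s$ is semisimple and normalized by $K^0$. We have $\fr s\not\subset\fr k$, since otherwise $\fr l$ would normalize $\fr k$. As $\fr s=[\fr s,\fr s]$, Lemma~\ref{comm}$(ii)$ gives $\fr s\not\subset\fr n$. So $L'=SK^0$ belongs to $\LL$, is not contained in $N$, and has commutator subgroup $S$. Since $L$ is the product of $S$ and its center, $\tau'=\tau|_{L'}$ is irreducible. Clearly $\phi\in\Lambda(L',\tau')$.

We show that only finitely many groups $L'$ arise. A finite dimensional real Lie algebra has finitely many semisimple subalgebras up to inner automorphisms~\cite{Ri}. We may thus assume that $\fr s$ ranges over one $G$-orbit $\mathcal O$. The fixed points of $K^0$ in $\mathcal O$ form a compact submanifold $\mathcal O'$, whose tangent space at $\fr s$ consists of the $K^0$-fixed vectors of $T_{\fr s}\mathcal O$. Each such vector is the image of a $K^0$-fixed element of $\fr g$, hence of an element of $\fr n$. So the orbits of $N^0$ on $\mathcal O'$ are open, and there are finitely many. By Lemma~\ref{comm}$(ii)$, the algebra $\fr l'=\fr s+\fr k$ is constant along each of them. This proves the first assertion.

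Now fix $L'$. Each $\tau'$ as above has a nonzero $K^0$-fixed vector, so it occurs in $L^2(L'/K^0)$. The semisimple group $S$ has finitely many irreducible representations of dimension less than $\gamma$. They have finite multiplicity in $L^2(L'/K^0)$, because $S$ is transitive on $L'/K^0$. Hence only finitely many $\tau'$ have dimension less than $\gamma$.
\end{proof}

The next theorem extends the criterion by truncated sums in \cite[Theorem~3.10]{GMP}.

\begin{Theorem}\label{red}
For the kernels \eqref{par}, these conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\kappa$ is strictly positive definite on $Y\times X$;
\item[$(ii)$] for every $\gamma\geq0$, the kernel $\kappa_{\Lambda_\gamma}$ is strictly positive definite on $Y\times X_0$;
\item[$(iii)$] for every thin set $\Sigma$, the kernel $\kappa_{\Lambda\setminus\Sigma}$ is strictly positive definite on $Y\times X_0$.
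\end{enumerate}
\end{Theorem}

\begin{proof}
We use Lemma~\ref{alt} throughout. If $(ii)$ fails, some nonzero measure $\mu$ on $Y\times X_0$ has $\widehat\mu=0$ on some $\Lambda_\gamma$. Lemma~\ref{height} and Proposition~\ref{kill} give a nonzero measure $\nu*\mu$ whose transform vanishes outside $\Lambda_\gamma$. By \eqref{conv}, it vanishes on $\Lambda_\gamma$ too, so $(i)$ fails.

If $(iii)$ fails, some nonzero measure $\mu$ on $Y\times X_0$ has $\widehat\mu=0$ outside $\Sigma_1\cup\Sigma_2$. Here $\Sigma_1$ is a finite union of sets $\Lambda(L,\tau)$ with $L\not\subset N$, and $\Sigma_2$ is such a union with $L\subset N$. Proposition~\ref{kill}, applied to $\Sigma_2$, gives a nonzero measure $\nu*\mu$ on $Y\times X_0$ whose transform vanishes outside $\Sigma_1$. The height is bounded on $\Sigma_1$, so $(ii)$ fails.

Finally, $(iii)$ implies $(i)$ by Theorem~\ref{suff}.
\end{proof}

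It remains to understand strict positive definiteness on $X_0$, and this is where arithmetic enters.

\begin{Definition}
Let $F$ be a subgroup of $G$ that contains $K$ with finite index. A \emph{progression modulo $F$} is a set of the form $\{\phi\in\Lambda\colon\phi|_F=\phi_0|_F\}$, with $\phi_0\in\Lambda$. A \emph{progression} is a progression modulo some such $F$.
\end{Definition}

Every such $F$ has identity component $K^0$, so it lies in $N$. Put
\[
M=N/K^0,\qquad D=K/K^0,\qquad T=M^0 .
\]
The groups $F$ correspond to the finite subgroups of $M$ containing $D$. By Lemma~\ref{comm}$(ii)$, $T$ is a torus.

\begin{Lemma}\label{fin}
There is a finite subgroup $F_0\supset D$ of $M$ with $M=TF_0$.
\end{Lemma}

\begin{proof}
Let $T'$ be the torsion subgroup of $T$. Then $M/T'$ is an extension of the finite group $M/T$ by the rational vector space $T/T'$. The first and second cohomology of a finite group with coefficients in a rational vector space vanish. Hence $T/T'$ has a complement in $M/T'$, and every finite subgroup of $M/T'$ is conjugate into that complement. Choose a complement containing the image of $D$. Its preimage in $M$ contains the abelian torsion group $T'$ with finite index, so it is locally finite. Inside this preimage, let $F_0$ be generated by $D$ and a set of representatives of $M/T$.
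\end{proof}

When $G$ is abelian, the next proposition is the theorem of Emonds and F\"uhr~\cite{EF}, who used Laurent's theorem on exponential equations. We use instead the classical observation that exponential sums become periodic modulo a prime ideal.

\begin{Proposition}\label{flat}
For $f$ as in \eqref{exp}, these conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] the kernel generated by $f$ is strictly positive definite on $X_0$;
\item[$(ii)$] $J_f$ meets every progression.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $J_f$ misses the progression of $\phi_0$ modulo $F$. For each $\phi$, the $F$-module generated by $e_\phi$ is irreducible, since each of its summands contains a nonzero $K$-fixed vector. For $\phi\in J_f$, this module is not equivalent to the one generated by $e_{\phi_0}$, as $\phi|_F\neq\phi_0|_F$. Schur orthogonality gives
\[
\sum_{gK\in F/K}\overline{\phi_0(g)}\,\pi_\phi(g)e_\phi=0,\qquad\phi\in J_f .
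\]
So $(i)$ fails.

Conversely, assume $(ii)$. Take distinct points $g_1K,\dots,g_pK\in X_0$ and a nonzero $c\in\CC^p$. Put
\[
q(\phi)=\sum_{i,j}c_i\overline{c_j}\,\phi(g_j^{-1}g_i)=\Big\|\sum_ic_i\pi_\phi(g_i)e_\phi\Big\|^2 .
\]
By the Peter--Weyl theorem, $q(\phi_0)>0$ for some $\phi_0\in\Lambda$. We shall find a progression through $\phi_0$ on which $q$ has no zero. Then $(ii)$ gives $\sum_\phi a_\phi q(\phi)>0$, as required.

Let $\rho$ be the representation of $M$ on the $K^0$-fixed vectors of $V_\phi$, and let $P_\chi$, $\chi\in\widehat T$, be the projections onto its weight spaces. The $D$-fixed vectors form the line $\CC e_\phi$. So, regarding $\phi|_N$ as a function on $M$, we have for $t\in T$ and $w\in F_0$
\begin{equation}\label{weights}
\phi(tw)=\sum_{\chi\in\widehat T}\beta_\phi(\chi,w)\chi(t),\qquad\beta_\phi(\chi,w)=\frac1{|D|}\sum_{k\in D}\tr\big(P_\chi\rho(wk)\big).
\end{equation}
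The operator $\rho(wk)$ permutes the weight spaces. Each trace in \eqref{weights} is therefore zero or the trace of an operator whose order divides $|F_0|$. Thus all the numbers $\beta_\phi(\chi,w)$ belong to the ring $R_0=\Z[e^{2\pi{\rm i}/|F_0|},1/|D|]$, which does not depend on $\phi$.

Write the image of $g_j^{-1}g_i$ in $M$ as $t_{ij}w_{ij}$, with $t_{ij}\in T$ and $w_{ij}\in F_0$. Let $R\subset\CC$ be the ring generated by $R_0$ and the numbers
\[
c_i,\qquad\overline{c_i},\qquad1/q(\phi_0),\qquad\chi(t_{ij})\quad(\chi\in\widehat T).
\]
It contains every $q(\phi)$, and it is finitely generated because the group $\widehat T$ is. Let $\fr p$ be a maximal ideal of $R$. A field that is finitely generated as a ring is finite, so $R/\fr p$ has $n+1$ elements for some $n\geq1$. The $\chi(t_{ij})$ are units of $R$, whence $\chi(t_{ij})^n\equiv1\bmod\fr p$. Now two characters agree on $T_n=\{t\in T\colon t^n=1\}$ exactly when their quotient is an $n$-th power in $\widehat T$. So the residue of $\chi(t_{ij})$ modulo $\fr p$ depends only on $\chi|_{T_n}$.

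Let $F\subset N$ be the preimage of the finite group $T_nF_0$, and suppose that $\phi=\phi_0$ on $F$. By \eqref{weights} and the linear independence of the characters of $T_n$,
\[
\sum_{\chi|_{T_n}=\omega}\beta_\phi(\chi,w)=\sum_{\chi|_{T_n}=\omega}\beta_{\phi_0}(\chi,w),\qquad\omega\in\widehat{T_n},\quad w\in F_0 .
\]
It follows that $\phi(t_{ij}w_{ij})\equiv\phi_0(t_{ij}w_{ij})$ for all $i,j$, and hence $q(\phi)\equiv q(\phi_0)$, modulo $\fr p$. Since $q(\phi_0)$ is a unit of $R$, we conclude that $q(\phi)\neq0$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $(G,K)$ be a Gelfand pair with $G$ a compact Lie group, and let $f$ be as in \eqref{exp}. These conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] the kernel generated by $f$ is strictly positive definite on $G/K$;
\item[$(ii)$] for every $\gamma\geq0$, the set $\{\phi\in J_f\colon h(\phi)\geq\gamma\}$ meets every progression;
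\item[$(iii)$] no progression has a thin intersection with $J_f$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $Y$ to be a point in Theorem~\ref{red}, and apply Proposition~\ref{flat} to the kernels $\kappa_{\Lambda_\gamma}$ and $\kappa_{\Lambda\setminus\Sigma}$.
\end{proof}

The hypothesis that $G$ is a Lie group cannot be dropped, as an example from~\cite{EF} shows. The group of $p$-adic integers has no nontrivial connected or finite subgroups, so there the constant function $1$ satisfies $(ii)$ and $(iii)$.

When $X_0$ is finite, there is an equally explicit criterion with parameters. It extends the results on $Y\times S^m$ in~\cite{GM4} and, for finite $Y$, the results on matrix valued kernels in~\cite{BoM}. Guella's counterexample on the circle~\cite{Gu} shows that it can fail when $X_0$ is infinite.

\begin{Corollary}\label{param}
If $X_0$ is finite, these conditions are equivalent:
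\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\kappa$ is strictly positive definite on $Y\times X$;
\item[$(ii)$] for all distinct $u_1,\dots,u_p\in Y$, all nonzero $c\in\CC^p$ and all $\gamma\geq0$, the set
\[
\Big\{\phi\in\Lambda_\gamma\colon\sum_{i,j}c_i\overline{c_j}\,a_\phi(u_i,u_j)>0\Big\}
\]
meets each of the finitely many progressions modulo $N$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Frobenius reciprocity, the progressions $C$ modulo $N$ correspond to the irreducible summands of the multiplicity free $N$-module $\CC^{X_0}$. For $\phi\in C$, the matrix of the kernel generated by $\phi$ on $X_0$ is a positive multiple of the orthogonal projection onto the corresponding summand. Hence $\kappa_{\Lambda_\gamma}$ is strictly positive definite on $Y\times X_0$ if and only if $\sum_{\phi\in C\cap\Lambda_\gamma}a_\phi$ is strictly positive definite on $Y$ for every $C$. Now apply Theorem~\ref{red}.
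\end{proof}

\section{Specializing $G/K$ to a compact symmetric space}\label{s4}

Suppose that $(G,K^0)$ is also a Gelfand pair. Then the $K^0$-fixed vectors in each irreducible representation of $G$ span at most a line. The group $N/K^0$ acts on these lines by characters that separate its points, so it is abelian. Therefore
\[
A=N/K
\]
is a compact abelian Lie group, and each $\phi\in\Lambda$ restricts to a character $\omega_\phi$ of $A$. By duality, the progressions are the sets $\{\phi\colon\omega_\phi\in C\}$, where $C$ is a coset of a subgroup of finite index in $\widehat A$.

This applies to every compact connected Riemannian symmetric space. Such a space is $G/K$ with $G$ connected and $(G^\theta)^0\subset K\subset G^\theta$ for an involution $\theta$, and both $(G,K)$ and $(G,K^0)$ are Gelfand pairs~\cite[Chapter~IV, \S3]{He}. Let $\fr g_1,\dots,\fr g_s$ be the minimal $\theta$-stable ideals of $[\fr g,\fr g]$ that are not contained in $\fr k$, and let $G_1,\dots,G_s$ be the corresponding normal subgroups. They match the irreducible nonflat local factors of $X$. The restriction of $\pi_\phi$ to $G_i$ is a multiple of one irreducible representation. We denote its dimension by $d_i(\phi)$.

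\begin{Theorem}\label{sym}
Let $G/K$ be a compact connected symmetric space as above, and let $f$ be as in \eqref{exp}. These conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] the kernel generated by $f$ is strictly positive definite;
\item[$(ii)$] for every $\gamma\geq0$, the set
\[
\{\omega_\phi\colon\phi\in J_f,\ d_i(\phi)\geq\gamma\text{ for }i=1,\dots,s\}
\]
meets every coset of every subgroup of finite index in $\widehat A$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that $h=\min_id_i$. Choose the inner product on $\fr g$ to be $\theta$-invariant. Then $\fr m$ is the sum of a central subspace and the spaces $\fr m_i=\fr m\cap\fr g_i$. The $\fr m_i$ are nontrivial, irreducible and pairwise inequivalent $\fr k$-modules, and $\fr m_i$ generates $\fr g_i$. Thus every $L\in\LL$ with $L\not\subset N$ contains some $G_i$. This gives $h(\phi)\geq\min_id_i(\phi)$.

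Conversely, take $L=G_iK^0$, which is not contained in $N$. The $L$-module generated by $e_\phi$ is irreducible, because $(G,K^0)$ is a Gelfand pair. It is spanned by $\pi_\phi(G_i)e_\phi$, so the ideal $\fr k\cap\fr g_i^\perp$ complementary to $\fr g_i$ in $\fr l$ acts trivially on it. It is therefore irreducible under $G_i$ and has dimension $d_i(\phi)$. Hence $h(\phi)\leq d_i(\phi)$.
\end{proof}

We finish with some instances.

\medskip\noindent\emph{Products.}
Let $X=(S^1)^r\times X_1\times\dots\times X_s$, where $X_1,\dots,X_p$ are spheres of dimension at least $2$ and the other $X_i$ are projective spaces that are not spheres. The coefficients $a_{k,l}$ are indexed by $k\in\Z^r$ and $l\in\Z_+^s$, and $A=(S^1)^r\times\{\pm1\}^p$. The criterion is that, for every $\gamma$ and every $\epsilon\in\{0,1\}^p$, the set
\[
\{k\in\Z^r\colon a_{k,l}>0\text{ for some }l\text{ with }\min\nolimits_il_i\geq\gamma\text{ and }(l_1,\dots,l_p)\equiv\epsilon\bmod2\}
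\]
meets every coset of $n\Z^r$, for every $n\geq1$. The case $r=s=1$, with coefficients even in $k$, gives Theorems~3.11 and~4.2 of~\cite{GMP}.

\medskip\noindent\emph{Irreducible spaces of compact type.}
Here $s=1$ and $A$ is finite. In every rank, the criterion is that each character of $A$ equals $\omega_\phi$ for infinitely many $\phi\in J_f$. On the Grassmannian of $k$-planes in $\CC^n$, $0<k<n$, with $n\neq2k$, this just says that $J_f$ is infinite. For $n=2k$, the set $J_f$ must contain infinitely many functions that are even, and infinitely many that are odd, under passage to the orthogonal complement.

\medskip\noindent\emph{Class functions.}
A compact connected Lie group $H$ is the symmetric space $(H\times H)/{\rm diag}\,H$. Its spherical functions are the normalized irreducible characters, $A$ is the center of $H$, and $\omega_\phi$ is the central character. For example, label the characters of ${\rm U}(n)$, $n\geq2$, by integers $\lambda_1\geq\dots\geq\lambda_n$. A continuous positive definite function $\sum_\lambda a_\lambda\chi_\lambda$ is strictly positive definite if and only if, for every arithmetic progression $C\subset\Z$,
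\[
\sup\{\lambda_1-\lambda_n\colon a_\lambda>0,\ \lambda_1+\dots+\lambda_n\in C\}=\infty .
\]

\medskip\noindent\emph{A pair that is not symmetric.}
In general, the height is not determined by the normal subgroups of $G$. Consider $S^{15}={\rm Spin}(9)/{\rm Spin}(7)$. Its spherical functions $\phi_{p,q}$, $p,q\geq0$, are spherical harmonics of degree $2p+q$, and they restrict to the zonal harmonics of degree $q$ on the Hopf fibre $S^7$ through the base point~\cite{Jo}. Here $\LL=\{{\rm Spin}(8),{\rm Spin}(9)\}$ and $A=\{\pm1\}$. So $h(\phi_{p,q})$ is the dimension of the space of harmonics of degree $q$ on $S^7$. Theorem~\ref{main} requires infinitely many even and infinitely many odd values of $q$ in $J_f$. Large values of $p$ do not help, although ${\rm Spin}(9)$ is simple.

\end{document}
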